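\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}

\title[The Fell bundle of a groupoid morphism]{The Fell bundle of a groupoid morphism via finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deaconu, Kumjian and Ramazan associate to a continuous open surjective morphism $\pi:G\to H$ of \'etale groupoids with amenable kernel a Fell bundle $E$ over $H$. Their theorem says that $C^*_r(G)$ is isomorphic to $C^*_r(E)$ and Morita equivalent to a crossed product by $H$. We give an elementary proof. The fibers of $E$ are spaces of operators on $\ell^2(G)$, continuity of the norm is read off from finite matrices, and $E$ is a corner of a semi-direct product bundle. We use neither Ramazan's continuity theorem, nor Kumjian's stabilization theorem, nor full C*-algebras. The proof also covers the case where $E$ is not saturated, in which the original coefficient algebra has to be enlarged.
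\end{abstract}

\maketitle

\S 1. INTRODUCTION

\bigskip

Fell showed in \cite{F} that the convolution algebra of a group can be reassembled from a bundle over a quotient group. Deaconu, Kumjian and Ramazan obtained a version of this for \'etale groupoids \cite[Theorem 3.4]{DKR}. They start from a continuous open surjective morphism $\pi:G\to H$ with amenable kernel and produce a Fell bundle $E$ over $H$, with continuous norm, such that $C^*_r(G)\cong C^*_r(E)$. They deduce that $C^*_r(G)$ is strongly Morita equivalent to a crossed product $C^*_r(H\ltimes\K(V))$.

Their proof rests on two earlier theorems. The first is Ramazan's, which treats the case where $H$ is a space \cite[Theorem 5.5, Corollary 5.6]{LR}. It combines lower semicontinuity of the reduced norms, upper semicontinuity of the full norms, and the equality of the two norms for amenable groupoids. Stoiber \cite{St} has another route to upper semicontinuity, through functional calculus and support-preserving approximation. The second is Kumjian's stabilization theorem \cite[4.5]{K}, extended in \cite{IKSW}. It is proved with tensor products of equivalence bimodules and an equivalence theorem for Fell bundles. Buss and Meyer \cite{BM} have since decomposed the full C*-algebra along much more general groupoid fibrations.

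In this note we prove the theorem of \cite{DKR} without these results, working throughout in the regular representation. The algebraic and norm axioms of a Fell bundle are then automatic. One Cauchy--Schwarz estimate shows that the fiber norms are uniformly approximated by maxima of norms of finite matrices, which gives both semicontinuities at once. For the Morita equivalence, we let $H$ act on matrices with entries in $E$ by relabeling rows and columns. The bundle $E$ then occupies a single matrix entry of the semi-direct product.

Both devices have precedents. The estimate is a groupoid form of the fact that property A implies the operator norm localization property of Chen, Tessera, Wang and Yu \cite{CTWY}; see \cite{BNSWW} and \cite{Sa}. When $H$ is a group, our matrix algebra is Abadie's algebra of kernels \cite{Ab}, which Abadie, Buss and Ferraro \cite{ABF} use to stabilize non-saturated bundles.

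One point in \cite{DKR} needs correction. The action on $\K(V)$ is defined only for saturated bundles, and $E$ is asserted there to be always saturated. Example 4.5 shows that it need not be, and that the Morita equivalence can then fail for every action on $\K(V)$. We prove the equivalence for all $\pi$, with a coefficient bundle that equals $\K(V)$ whenever $E$ is saturated.

Section 2 contains the definitions and two short lemmas on norms. The isomorphism is proved in Section 3 and the Morita equivalence in Section 4.

\bigskip

\S 2. FELL BUNDLES AND MATRICES

\bigskip

All groupoids are locally compact, Hausdorff and \'etale. Thus the unit space $H^0$ of a groupoid $H$ is open and closed, and every compact set is covered by finitely many open {\em bisections}, that is, sets on which $r$ and $s$ are injective. We write $H_x=s^{-1}(x)$. The norm of a Banach bundle is always required to be continuous.

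\medskip
\noindent{\bf 2.1 Definition} (see \cite[2.1]{K}). A {\em Fell bundle} over $H$ is a Banach bundle $E$ with a continuous associative bilinear product $E_h\times E_k\to E_{hk}$ and a continuous conjugate linear involution $E_h\to E_{h^{-1}}$ such that
\[(ee')^*=e'^*e^*,\qquad \|ee'\|\le\|e\|\,\|e'\|,\qquad \|e^*e\|=\|e\|^2,\qquad e^*e\ge0.\]
We call $E$ {\em concrete} if its fibers are closed spaces of operators on one Hilbert space $\mathcal H$, with the operator product, adjoint and norm. Associativity and the displayed conditions are then automatic.

\medskip
\noindent{\bf 2.2 Facts}. We need the following basic material on bundles.

(a) Let $(B_y)_{y\in Y}$ be Banach spaces indexed by a locally compact Hausdorff space. Let $\Gamma$ be a linear space of sections whose values are dense in every fiber, with $y\mapsto\|\gamma(y)\|$ continuous for $\gamma\in\Gamma$. Then exactly one topology makes $B$ a Banach bundle in which these sections are continuous \cite[II.13.18]{FD}. By an $\epsilon/3$ argument, the continuity of a fiberwise contractive linear, conjugate linear or bilinear bundle map can be tested on sections from $\Gamma$. If $C_c(Y)\Gamma\subset\Gamma$, a partition of unity shows that each continuous section with compact support in an open set $U$ is a uniform limit of members of $\Gamma$ supported in $U$.

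(b) The compactly supported continuous sections of a Fell bundle $E$ form a $*$-algebra $C_c(E)$, with
\[(\sigma\tau)(k)=\sum_{hh'=k}\sigma(h)\tau(h'),\qquad \sigma^*(h)=\sigma(h^{-1})^*.\]
Put $E^0=E|_{H^0}$. The reduced completion $C^*_r(E)$ contains $C_0(E^0)$ as a nondegenerate subalgebra, and restriction to $H^0$ extends to a faithful conditional expectation $P:C^*_r(E)\to C_0(E^0)$ \cite[3.4, 3.6, 3.10]{K}. The sections supported in open bisections span $C_c(E)$. The norm of such a section $\sigma$ is its supremum norm, because $\sigma^*\sigma\in C_0(E^0)$.

\medskip
We will recognize isometries by means of a familiar formula.

\medskip
\noindent{\bf 2.3 Lemma}. If $Q:B\to C$ is a faithful positive linear map of C*-algebras, then $\|b\|=\lim_n\|Q((b^*b)^n)\|^{1/2n}$ for all $b\in B$.

{\em Proof}. For $0<t<\|b\|^2$, the element $c=(b^*b-t)_+$ is nonzero and $(b^*b)^n\ge t^{n-1}c$. Hence
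\[0<t^{n-1}\|Q(c)\|\le\|Q((b^*b)^n)\|\le\|Q\|\,\|b\|^{2n}.\]
Take $2n$-th roots, let $n\to\infty$, and then let $t\to\|b\|^2$. $\Box$

\medskip
\noindent{\bf 2.4 Definition}. Let $E$ be a concrete Fell bundle over $H$. An {\em $E$-matrix} is a compactly supported continuous map
\[m:\{(a,b)\in H\times H\mid s(a)=s(b)\}\to E,\qquad m(a,b)\in E_{ab^{-1}}.\]
Writing $\ep_{a,b}$ for the matrix units on $\ell^2(H)$, we put
\[m_x=\sum_{a,b\in H_x}m(a,b)\otimes\ep_{a,b}\in\mathcal B(\mathcal H\otimes\ell^2(H)),\qquad |m|(x)=\sum_{a,b\in H_x}\|m(a,b)\|\]
for $x\in H^0$. The function $|m|$ lies in $C_c(H^0)$, and the $E$-matrices form a $*$-algebra $M_c(E)$ under the matrix operations. Indeed, as for convolution, the sums involved are continuous because a partition of unity subordinate to bisections reduces them to single terms.

\medskip
\noindent{\bf 2.5 Lemma}. For $m\in M_c(E)$, the function $x\mapsto\|m_x\|$ lies in $C_c(H^0)$.

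{\em Proof}. Let $\supp m\subset C\times C$, where $C$ is compact and covered by $N$ bisections. Then $m_x$ has at most $N^2$ nonzero entries, so $\|m_x\|\le|m|(x)\le N^2\|m_x\|$. The same holds for $(m^*m)^n$, which is also supported in $C\times C$. Therefore
\[\|m_x\|\le\big(|(m^*m)^n|(x)\big)^{1/2n}\le N^{1/n}\|m_x\|.\]
So $x\mapsto\|m_x\|$, which is bounded and compactly supported, is a uniform limit of continuous functions. $\Box$

\bigskip

\S 3. THE FELL BUNDLE OF A MORPHISM

\bigskip

Let $f$ be a bounded function on a groupoid $G$, not necessarily continuous, which vanishes outside a union of $N$ bisections. For $u\in G^0$, the matrix $(f(ab^{-1}))_{a,b\in G_u}$ defines an operator $\lambda_u(f)$ on $\ell^2(G_u)$ of norm at most $N\|f\|_\infty$. We identify $f$ with the operator $\bigoplus_u\lambda_u(f)$ on $\ell^2(G)$. Convolution becomes the operator product, and $C^*_r(G)$ is the closure of $C_c(G)$. Pointwise products will be written with a dot.

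If $f$ vanishes outside a subgroupoid $L$, its norm is the same whether computed in $L$ or in $G$. Indeed, for $r(g)\in L^0$ it acts on $\ell^2(Lg)$ as it does on $\ell^2(L_{r(g)})$, and it is zero on the orthogonal complement of these subspaces.

\medskip
\noindent{\bf 3.1 Definition}. A groupoid $K$ is {\em amenable} if there is a net of nonnegative functions $\xi_i\in C_c(K)$ such that $\sum_{r(k)=u}\xi_i(k)^2\le1$ for all $u\in K^0$, and $\xi_i\xi_i^*\to1$ uniformly on compact subsets of $K$.

This is one of the standard forms of topological amenability; see \cite[\S 2.2]{AR} or \cite[\S 5.6]{BO}. For second countable \'etale groupoids it agrees with measurewise amenability \cite[\S 3.3]{AR}.

\medskip
\noindent{\bf 3.2 Lemma}. Let $K$ be amenable, and let $\rho:K^0\to X$ be a continuous open surjection onto a Hausdorff space with $\rho\circ r=\rho\circ s$. For $f\in C_c(K)$, the function
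\[\nu(x)=\sup_{\rho(u)=x}\|\lambda_u(f)\|\]
is continuous on $X$.

{\em Proof}. Let $\epsilon>0$. Choose $\xi$ from the net in 3.1 so that $\varphi=\xi\xi^*$ satisfies $\|f-\varphi\cdot f\|\le\epsilon$. This is possible because $\supp f$ is compact and covered by finitely many bisections. Choose $\chi\in C_c(K)$ with $0\le\chi\le1$ and $\chi=1$ on $\supp\xi$, and put
\[m(a,b)=\chi(a)f(ab^{-1})\chi(b),\qquad n(u)=\|m_u\|,\qquad \mu(x)=\max_{\rho(u)=x}n(u).\]
Lemma 2.5 for the trivial bundle $K\times\C$ gives $n\in C_c(K^0)$, so the maximum exists. For $c>0$, the set $\{\mu>c\}=\rho(\{n>c\})$ is open and the set $\{\mu\ge c\}=\rho(\{n\ge c\})$ is compact. Hence $\mu$ is continuous, and it suffices to prove
\[\mu\le\nu\le\mu+\epsilon.\]

The first inequality is clear. For the second, fix $u$ with $\rho(u)=x$. Given a finitely supported $\eta\in\ell^2(K_u)$ and $t\in K_u$, define $\eta_t\in\ell^2(K_{r(t)})$ by $\eta_t(a)=\xi(a)\eta(at)$. Substituting $g=at$, we get
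\[\sum_t\|\eta_t\|^2=\sum_{g\in K_u}|\eta(g)|^2\sum_t\xi(gt^{-1})^2\le\|\eta\|^2.\]
For a second such vector $\zeta$, the same substitution and the identity
\[\varphi(gg'^{-1})=\sum_t\xi(gt^{-1})\xi(g't^{-1})\qquad(g,g'\in K_u)\]
give
\[\lb\zeta,\lambda_u(\varphi\cdot f)\eta\rb=\sum_t\lb\zeta_t,\lambda_{r(t)}(f)\eta_t\rb=\sum_t\lb\zeta_t,m_{r(t)}\eta_t\rb.\]
The last step holds because $\chi=1$ on the supports of $\zeta_t$ and $\eta_t$. Since $\rho(r(t))=x$, we have $\|m_{r(t)}\|\le\mu(x)$. By the Cauchy--Schwarz inequality, the sum has modulus at most $\mu(x)\|\zeta\|\,\|\eta\|$. Thus $\|\lambda_u(\varphi\cdot f)\|\le\mu(x)$, and $\|\lambda_u(f)\|\le\mu(x)+\epsilon$. $\Box$

\medskip
\noindent{\bf 3.3 Theorem}. Let $\pi:G\to H$ be a continuous open surjective morphism of \'etale groupoids whose kernel $K=\pi^{-1}(H^0)$ is amenable.
\begin{itemize}
\item[(i)] There is a concrete Fell bundle $E$ over $H$ with $C^*_r(G)\cong C^*_r(E)$. The fiber $E_h$ is a completion of $C_c(\pi^{-1}(h))$, and $E_x=C^*_r(\pi^{-1}(x))$ for $x\in H^0$.
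\item[(ii)] There is an action of $H$ on a C*-bundle $A$ over $H^0$ such that $C^*_r(G)$ is isomorphic to a full corner of $C^*_r(H\ltimes A)$. In particular, these algebras are strongly Morita equivalent. If $E$ is saturated, then $A$ is the bundle $\K(V)$ with the action of \cite[4.4]{K}.
\end{itemize}

{\em Proof}. For $f\in C_c(G)$ and $h\in H$, let $f_h$ agree with $f$ on $\pi^{-1}(h)$ and vanish elsewhere. Define
\[E_h=\overline{\{f_h\mid f\in C_c(G)\}}\subset\mathcal B(\ell^2(G)).\]
By Tietze's theorem and the remark on subgroupoids above, these fibers are as described in (i). Since $\pi$ is a morphism,
\begin{equation}\label{graded}
(f^*)_{h^{-1}}=(f_h)^*,\qquad (ff')_k=\sum_{hh'=k}f_hf'_{h'}.
\end{equation}

Fix $h_0\in H$ and an open bisection $U\ni h_0$. Replacing $f$ by $(\theta\circ\pi)\cdot f$, where $\theta\in C_c(U)$ equals $1$ near $h_0$, does not change $f_h$ for $h$ near $h_0$. After this replacement $f^*f\in C_c(K)$, and for $h\in U$ and $r(h')=s(h)$ we have
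\begin{equation}\label{local}
f_hf'_{h'}=(ff')_{hh'},\qquad \|f_h\|^2=\|(f^*f)_{s(h)}\|.
\end{equation}
The map $\rho=\pi|_{G^0}:K^0\to H^0$ is an open surjection, and $x\mapsto\|(f^*f)_x\|$ is the function $\nu$ that Lemma 3.2 attaches to $f^*f$. So $h\mapsto\|f_h\|$ is continuous. By 2.2(a), the sections
\[\psi(f):h\mapsto f_h\qquad(f\in C_c(G))\]
make $E$ a Banach bundle. The first formulas in \eqref{graded} and \eqref{local} show that $E_h^*=E_{h^{-1}}$ and $E_hE_{h'}\subset E_{hh'}$, and that both operations are continuous. Hence $E$ is a concrete Fell bundle.

By \eqref{graded}, $\psi:C_c(G)\to C_c(E)$ is a $*$-homomorphism. By 2.2(a) and (b), the closure of its range in $C^*_r(E)$ contains every section in $C_c(E)$ supported in an open bisection. So the range is dense.

To see that $\psi$ is isometric, define positive maps from $C^*_r(G)$ and $C^*_r(E)$ to $\ell^\infty(G^0)$ by
\[Q(T)(u)=\lb\delta_u,T\delta_u\rb,\qquad Q'(\sigma)(u)=\lb\delta_u,P(\sigma)(\pi(u))\,\delta_u\rb.\]
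For an operator in $C^*_r(G)$ or in $E_x$ with $x\in H^0$, the diagonal entry at $g$ equals the one at $r(g)$. In the second case it vanishes unless $\pi(r(g))=x$. A positive operator with zero diagonal is zero, and $P$ is faithful, so $Q$ and $Q'$ are faithful. Since $Q'(\psi(f))=f|_{G^0}=Q(f)$ for all $f\in C_c(G)$, Lemma 2.3 gives $\|\psi(f)\|=\|f\|$.

This proves (i). Part (ii) follows from (i) and Propositions 4.2 and 4.3 below. $\Box$

\bigskip

\S 4. THE CROSSED PRODUCT

\bigskip

In 4.1--4.3, $E$ is any concrete Fell bundle over $H$.

\medskip
\noindent{\bf 4.1 Definition}. For $x\in H^0$, consider the C*-algebra
\[A_x=\overline{\operatorname{span}}\,\{e\otimes\ep_{a,b}\mid a,b\in H_x,\ e\in E_{ab^{-1}}\}=\overline{\{m_x\mid m\in M_c(E)\}}.\]
By Lemma 2.5 and 2.2(a), the sections $x\mapsto m_x$ make $A$ a C*-bundle over $H^0$, and $M_c(E)$ is dense in $C_0(A)$. For $h\in H$, relabeling the indices gives an isomorphism
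\[\al_h:A_{s(h)}\to A_{r(h)},\qquad \al_h(e\otimes\ep_{a,b})=e\otimes\ep_{ah^{-1},bh^{-1}},\]
and $\al_h\al_k=\al_{hk}$. This action is continuous. Indeed, if $U$ is an open bisection and $m$ is supported over $s(U)$, then $m'(ah^{-1},bh^{-1})=m(a,b)$, for $h\in U$, defines an $E$-matrix supported over $r(U)$, and $\al_h(m_{s(h)})=m'_{r(h)}$ for $h\in U$.

As in \cite[2.5]{K}, the {\em semi-direct product} $D=H\ltimes A$ is the pull-back of $A$ along $s$, with the operations
\[(h,S)(k,T)=(hk,\al_{k^{-1}}(S)T),\qquad (h,S)^*=(h^{-1},\al_h(S^*)).\]

\medskip
\noindent{\bf 4.2 Proposition}. $C^*_r(E)$ is isomorphic to a full corner of $C^*_r(D)$.

{\em Proof}. Put $p_x=1\otimes\ep_{x,x}$. Since $H^0$ is open and closed in $H$, multiplication by $p=(p_x)$ on either side preserves $M_c(E)$. So $p$ is a projection in the multiplier algebra $M(C_0(A))\subset M(C^*_r(D))$. It acts on sections of $D$ pointwise, by
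\[p\,(h,T)=(h,(1\otimes\ep_{h,h})T),\qquad (h,T)\,p=(h,T(1\otimes\ep_{s(h),s(h)})).\]
Compression by $p$ therefore keeps only the $(h,s(h))$ entry of $T$, which lies in $E_h$. Taking this entry is a continuous map $D\to E$, because $h\mapsto m(h,s(h))$ is continuous for $m\in M_c(E)$.

In the other direction, define
\[j:E\to D,\qquad j(e)=(h,e\otimes\ep_{h,s(h)})\quad\text{for }e\in E_h.\]
This map is isometric on fibers, and for $e'\in E_k$ with $r(k)=s(h)$ we have
\[j(e)j(e')=(hk,ee'\otimes\ep_{hk,k}\,\ep_{k,s(k)})=j(ee'),\]
\[j(e)^*=(h^{-1},e^*\otimes\ep_{h^{-1},r(h)})=j(e^*).\]
For $\sigma\in C_c(E)$, let $\hat\sigma$ be the $E$-matrix with $\hat\sigma(a,s(a))=\sigma(a)$ and all other entries zero. If $\sigma$ is supported in an open bisection $U$, then $j(\sigma(h))=(h,\hat\sigma_{s(h)})$ on $U$, so $j$ is continuous. Thus $\sigma\mapsto j\circ\sigma$ is a $*$-isomorphism of $C_c(E)$ onto $pC_c(D)p$. Since $\|P(j\circ\sigma)\|=\|P(\sigma)\|$ for all $\sigma$, it is isometric by Lemma 2.3. Hence $C^*_r(E)\cong pC^*_r(D)p$.

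It remains to show that $p$ is full. Let $m\in M_c(E)$ be supported in $U\times H$, where $U$ is an open bisection. Define $\tau\in C_c(D)$ by $\tau(h)=(h,m_{s(h)})$ on $U$ and $\tau=0$ elsewhere. For $h\in U$, only row $h$ of $m_{s(h)}$ can be nonzero, so $p\tau=\tau$ and
\[m^*m=\tau^*\tau=\tau^*p\tau.\]
Therefore $m$ lies in the closed ideal of $C^*_r(D)$ generated by $p$. Such $m$ span $M_c(E)$, so this ideal contains $C_0(A)$ and is all of $C^*_r(D)$. $\Box$

\medskip
Finally we compare $A$ with the bundle used in \cite{DKR}. Recall that $E$ is {\em saturated} if $E_hE_k$ is total in $E_{hk}$ for all composable $h,k$. Let $V_x$ be the Hilbert $E_x$-module $\bigoplus_{a\in H_x}E_a$. The bundle $\K(V)$ has fibers $\K(V_x)$, and its topology is determined by the rank one sections $x\mapsto\theta_{\sigma|H_x,\,\tau|H_x}$ with $\sigma,\tau\in C_c(E)$. For saturated $E$, the action of $h$ in \cite[4.4]{K} is given by
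\begin{equation}\label{action}
\theta_{ec,e'}\mapsto\theta_{e,e'c^*}\qquad(c\in E_h,\ e\in E_a,\ e'\in E_b,\ a\in H_{r(h)},\ b\in H_{s(h)}).
\end{equation}

\medskip
\noindent{\bf 4.3 Proposition}. If $E$ is saturated, then $\K(V)\cong A$ equivariantly.

{\em Proof}. The map $v\mapsto\sum_av_a\otimes\ep_{a,x}$ identifies $V_x$ with the column $A_xp_x$, as a Hilbert module over $p_xA_xp_x\cong E_x$. Hence $\theta_{v,w}\mapsto vw^*$ identifies $\K(V_x)$ with the closed span of $A_xp_xA_x$. This is the closed span of the sets $E_aE_b^*\otimes\ep_{a,b}$, which is $A_x$ by saturation. The rank one sections become the $E$-matrices $\hat\sigma(\hat\tau)^*$, so the topologies agree by 2.2(a). Formula \eqref{action} becomes
\[ece'^*\otimes\ep_{ah,b}\mapsto ece'^*\otimes\ep_{a,bh^{-1}},\]
which is $\al_h$. $\Box$

\medskip
This completes the proof of Theorem 3.3. We close by explaining the role of saturation in its last sentence.

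\medskip
\noindent{\bf 4.4 Remark}. The bundle of Theorem 3.3 is saturated when $\pi$ is a {\em fibration}, that is, when for all $h\in H$ and $u\in G^0$ with $\pi(u)=s(h)$ there is $g\in G_u$ with $\pi(g)=h$. Indeed, if $f$ is supported in a bisection and $f(g)\ne0$, then $(f_h)^*f_h$ is a function on $\rho^{-1}(s(h))$ that is nonzero at $u$. So the closed ideal of $E_{s(h)}$ spanned by $E_h^*E_h$ contains $C_0(\rho^{-1}(s(h)))$, and equals $E_{s(h)}$. Taking closed spans, $E_{kh}=E_{kh}E_h^*E_h\subset E_kE_h$.

\medskip
\noindent{\bf 4.5 Example}. Let $G$ be the equivalence relation on $\{1,2,3\}$ with classes $\{1,2\}$ and $\{3\}$. Let $\pi:G\to\mathbb Z/2$ send the two arrows that are not units to the generator. This is an open surjective morphism with amenable kernel $G^0$. Here $E_0=\C^3$, while $E_1E_1$ spans only $\C^2$, so $E$ is not saturated. We have
\[C^*_r(G)=M_2\oplus\C,\qquad \K(V)=M_2\oplus M_2\oplus\C.\]
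Every action of $\mathbb Z/2$ on $\K(V)$ fixes the last summand, so the crossed product is $((M_2\oplus M_2)\rtimes\mathbb Z/2)\oplus\C^2$. This has at least three simple summands and is not Morita equivalent to $C^*_r(G)$. Thus $A$ cannot in general be replaced by $\K(V)$ in Theorem 3.3(ii). In this example $A=M_2\oplus M_2\oplus\C\oplus\C$, and the crossed product is $M_4\oplus M_2$.

\begin{thebibliography}{BNSWW}

\bibitem[Ab]{Ab} F. Abadie, {\em Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. 197 (2003), 14--67.

\bibitem[ABF]{ABF} F. Abadie, A. Buss and D. Ferraro, {\em Morita enveloping Fell bundles}, arXiv:1711.03013.

\bibitem[AR]{AR} C. Anantharaman-Delaroche and J. Renault, {\em Amenable groupoids}, Monographies de L'Enseignement Math\'ematique 36, Geneva, 2000.

\bibitem[BNSWW]{BNSWW} J. Brodzki, G. A. Niblo, J. \v Spakula, R. Willett and N. J. Wright, {\em Uniform local amenability}, arXiv:1203.6169.

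\bibitem[BO]{BO} N. P. Brown and N. Ozawa, {\em C*-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[BM]{BM} A. Buss and R. Meyer, {\em Iterated crossed products for groupoid fibrations}, arXiv:1604.02015.

\bibitem[CTWY]{CTWY} X. Chen, R. Tessera, X. Wang and G. Yu, {\em Metric sparsification and operator norm localization}, arXiv:0711.2093.

\bibitem[DKR]{DKR} V. Deaconu, A. Kumjian and B. Ramazan, {\em Fell bundles associated to groupoid morphisms}, arXiv:math/0612746. Our numbering and comments refer to the arXiv text.

\bibitem[F]{F} J. M. G. Fell, {\em An extension of Mackey's method to Banach $*$-algebraic bundles}, Mem. Amer. Math. Soc. 90 (1969).

\bibitem[FD]{FD} J. M. G. Fell and R. S. Doran, {\em Representations of $*$-algebras, locally compact groups, and Banach $*$-algebraic bundles}, Vol. 1, Academic Press, 1988.

\bibitem[IKSW]{IKSW} M. Ionescu, A. Kumjian, A. Sims and D. P. Williams, {\em A stabilization theorem for Fell bundles over groupoids}, arXiv:1512.06046.

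\bibitem[K]{K} A. Kumjian, {\em Fell bundles over groupoids}, Proc. Amer. Math. Soc. 126 (1998), 1115--1125; arXiv:math/9607230.

\bibitem[LR]{LR} N. P. Landsman and B. Ramazan, {\em Quantization of Poisson algebras associated to Lie algebroids}, Contemp. Math. 282 (2001); arXiv:math-ph/0001005.

\bibitem[Sa]{Sa} H. Sako, {\em Property A and the operator norm localization property for discrete metric spaces}, arXiv:1203.5496.

\bibitem[St]{St} T. Stoiber, {\em Spectral continuity for \'etale groupoids with the rapid decay property}, arXiv:2509.24145.

\end{thebibliography}

\end{document}
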